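\documentclass[oneside,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\st}{\chi_{\mathrm{st}}}
\newcommand{\orb}{\chi_{\mathrm{orb}}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[BCOV invariants of singular Calabi--Yau varieties]{BCOV invariants of singular Calabi--Yau varieties\\ and the sign of their asymptotics}
\author{Claude}
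\date{Autonomous unpublished manuscript}

\begin{abstract}
Eriksson, Freixas i Montplet and Mourougane computed the logarithmic singularity of the BCOV invariant along degenerations of Calabi--Yau manifolds. They conjectured that its coefficient $\kappa$ is non-negative for maximally unipotent degenerations of threefolds. We extend their asymptotic theorem to all Calabi--Yau varieties with klt singularities, and express $\kappa$ through stringy Euler numbers on any normal crossings model. For smooth threefolds, we deduce that every canonical weighted homogeneous isolated hypersurface singularity contributes positively. We then show that the conjectured inequality fails once the fibers may have ordinary double points: Togliatti's quintic yields maximally unipotent degenerations of nodal double octics with $\kappa<0$. It also fails for smooth threefolds whose canonical bundle has order two. The original conjecture, for smooth fibers with trivial canonical bundle, is left open.
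\end{abstract}

\maketitle

\section{Introduction}

This article concerns the behaviour of the BCOV invariant when a Calabi--Yau variety degenerates. For smooth threefolds the question was studied by Fang--Lu--Yoshikawa \cite{FLY} and Yoshikawa \cite{Y3}. For manifolds of any dimension, Eriksson--Freixas i Montplet--Mourougane \cite[Thm.~6.5, Prop.~6.8]{EFM} proved the expansion
\begin{equation}\label{eq:expansion}
\log\tau_{BCOV}(Y_t)=\kappa_f\log|t|^2+\varrho_f\log\log|t|^{-1}+\text{continuous},
\end{equation}
and evaluated $\kappa_f$ by means of Chern numbers and monodromy eigenvalues. More recently, Eriksson--Freixas i Montplet \cite{EF} described $\kappa_f$ through vanishing cycles, and Ab\'anades-Joglar--Eriksson \cite{AE} studied degenerations of manifolds with torsion canonical bundle. In all these works the general fiber is smooth. We remove this assumption, and use the resulting formula to investigate the sign of $\kappa_f$.

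\subsection{The BCOV invariant of a Calabi--Yau variety}
Here a \emph{Calabi--Yau variety} is a normal projective complex variety with klt singularities and torsion canonical class. Fu--Zhang \cite{FZ} attached a BCOV invariant to every such variety, building on Zhang's invariant for pairs \cite{Z2}. We write it multiplicatively, as $\tau_{BCOV}>0$. For manifolds with trivial canonical bundle it is the invariant of \cite{EFM}, up to a topological factor. Among varieties with canonical singularities it is a birational invariant. For pairs formed by a surface and a curve acquiring nodes, the asymptotics were computed in \cite{Z1}.

\subsection{Asymptotic behaviour}\label{ss:asymptotic}
A \emph{degeneration} is a surjective morphism $f\colon Y\to S$ from a normal projective variety to a smooth curve, whose general fiber is a Calabi--Yau variety of dimension $n$. We study it over a small disc $\D\subset S$ with coordinate $t$. Choose $d\geq1$ and a rational relative $d$-canonical form $\gamma$ trivializing $dK$ on the generic fiber.

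Let $X\to Y$ be a log resolution, and write $X_0=\sum m_iE_i$. As a section of the $d$-th power of $K_{X/S}(X_{0,\mathrm{red}}-X_0)$ over $\D$, the form $\gamma$ satisfies
\[
\tfrac1d\divi\gamma=\sum_j(b_j-1)D_j+\sum_i\nu_iE_i .
\]
The $D_j$ are horizontal, $b_j>0$, and we require $\sum D_j+\sum E_i$ to have simple normal crossings. Put
\[
D_J=\bigcap_{j\in J}D_j,\qquad \varepsilon_J=\prod_{j\in J}\Big(\frac1{b_j}-1\Big),\qquad
\st(W)=\sum_J\varepsilon_J\,\chi(W\cap D_J),
\]
where $D_\emptyset=X$ and $W\subset X$ is constructible. Thus $\st(X_t)$ is Batyrev's stringy Euler number of $Y_t$ \cite{Ba}. Let $E_i^\circ$ and $E_{ik}^\circ$ be the parts of $E_i$ and $E_i\cap E_k$ that lie on no further component of $X_0$. Set $\lambda=\min_i\nu_i/m_i$. Let $\beta_f+1$ be the largest number of components with $\nu_i=\lambda m_i$ that have a common point.

For a projective family $V\to S$ with smooth general fiber, the limiting mixed Hodge structures define the integer
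\[
\beta(V)=\sum_{p,q,r}(-1)^{p+q}\,p\,r\,\dim\Gr_F^p\Gr^W_{p+q+r}H^{p+q}(V_\infty).
\]

\begin{intro}\label{thm:A}
The expansion \eqref{eq:expansion} holds for every degeneration of Calabi--Yau varieties, with
\begin{equation}\label{eq:kappa}
12\kappa_f=\sum_{i<k}\frac{\gcd(m_i,m_k)^2}{m_im_k}\,\st(E_{ik}^\circ)-\sum_i(\nu_i-\lambda m_i)\,\st(E_i^\circ)
\end{equation}
and
\[
\varrho_f=\frac{\st(X_t)}{12}\,\beta_f-\sum_J\varepsilon_J\,\beta(D_J).
\]
\end{intro}

For a semi-stable Kulikov degeneration of manifolds, \eqref{eq:kappa} reads $12\kappa_f=\sum\chi(E_{ik}^\circ)$. By inclusion-exclusion, this is \cite[Thm.~A]{EFM}.

We next generalize the formula for ordinary double points, \cite[Thm.~B]{EFM}. Suppose that $n\geq2$ and that, near $x\in Y_0$, the variety $Y$ has an equation $F(z_0,\dots,z_n,t)=0$. Give the $z_i$ positive integral weights $w_i$, and give $t$ weight $1$. Let $P(z,t)$ be the initial form of $F$, of degree $e$. We call $x$ \emph{conical} if:
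\begin{enumerate}
\item $P(z,0)$ has an isolated singularity at the origin, and this singularity is canonical, that is $a=\sum w_i-e>0$;
\item the rescaled family $t^{-e}F(t^{w_0}z_0,\dots,t^{w_n}z_n,t)=0$ is locally analytically trivial along its central fiber $M=\{P(z,1)=0\}$.
\end{enumerate}
The second condition is automatic if $M$ is smooth. Let $Q\subset\PP(w_0,\dots,w_n)$ be the hypersurface $P(z,0)=0$. Let $Q^{(r)}$ be the locus where the stabilizer in $\C^\times$ has order $r$, and put $\orb(Q)=\sum_r r\,\chi(Q^{(r)})$.

\begin{intro}\label{thm:B}
Suppose that $f$ is smooth along $Y_0$ except at finitely many conical points. Then
\[
12\kappa_f=\sum_x\big(\orb(Q_x)-a_x\,\st(M_x)\big).
\]
If $n=3$ and $M_x$ is smooth, the term indexed by $x$ is strictly positive.
\end{intro}

After a base change, the theorem applies when the total space is smooth and $Y_0$ has canonical weighted homogeneous isolated singularities. In that setting positivity is proved in \cite{EF} under stronger hypotheses, such as a minimal spectral number greater than $3/2$ or a terminal Brieskorn--Pham equation. Theorem \ref{thm:B} covers the whole canonical range in dimension three.

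\subsection{Mirror symmetry and the sign of $\kappa_f$}
For a maximally unipotent degeneration of smooth threefolds, mirror symmetry suggests that $12\kappa_f$ is the degree of the second Chern class of a polarized mirror. This led to \cite[Conj.~A]{EFM}, which asserts that $\kappa_f\geq0$. The same paper asks about the sign for arbitrary degenerations. Theorem \ref{thm:A} makes both questions meaningful for all Calabi--Yau varieties, and there the inequality fails already for the mildest singularities.

\begin{intro}\label{thm:C}
\leavevmode
\begin{enumerate}
\item For each $0\leq\delta\leq31$ there is a degeneration whose general fiber is a double cover of $\PP^3$ branched along an octic with exactly $\delta$ nodes, and for which
\[
\kappa_f=\frac{28-\delta}{6}.
\]
\item For $\delta=29,30,31$ there are degenerations of such threefolds with maximally unipotent monodromy and $\kappa_f<0$.
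\item There are degenerations of smooth projective threefolds with canonical bundle of order two, for which $\kappa_f<0$ and the canonical double covers have maximally unipotent monodromy.
\end{enumerate}
\end{intro}

The threefolds in (1) and (2) have trivial canonical bundle, satisfy $H^1(\OO)=H^2(\OO)=0$, and have only ordinary double points. They are obtained by shrinking a nodal quintic surface into a quintuple point of an octic. Negativity requires at least $29$ nodes on the quintic. Togliatti's surface \cite{T} has $31$, which is the maximum \cite{Be}.

We neither prove nor disprove \cite[Conj.~A]{EFM} as it was stated, for smooth projective fibers with trivial canonical bundle. The threefolds in (2) have crepant resolutions, but no projective one (Remark \ref{rem:small}). Theorem \ref{thm:C} shows that a proof would have to use both the absence of nodes and the triviality of the canonical bundle.

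\subsection{Notations and conventions}
Monodromy for nodal threefolds refers to $H^3$ of the blow-up of the nodes. It is \emph{maximally unipotent} if it is unipotent and its logarithm $N$ satisfies $N^3\neq0$. A function on $\D^\times$ has \emph{slope} $c$ if it differs from $c\log|t|^2$ by a function that extends continuously to $0$.

We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Bott--Chern classes \cite{BGS} are normalized by $dd^c\widetilde\phi(h_0,h_1)=\phi(h_1)-\phi(h_0)$. They satisfy the product rule
\[
\widetilde{\phi\psi}(h_0,h_1)=\widetilde\phi(h_0,h_1)\,\psi(h_1)+\phi(h_0)\,\widetilde\psi(h_0,h_1).
\]
For a filtered bundle, $dd^c\widetilde\phi$ is the $\phi$-form of the bundle minus that of the associated graded bundle.

\section{BCOV invariants and hermitian metrics}

In this section we recall the construction of Zhang and Fu--Zhang. We then check that it can be carried out with arbitrary hermitian metrics. This will allow us to use metrics that are smooth on logarithmic tangent bundles.

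\subsection{The invariant of a pair}
Let $(Z,\omega)$ be a compact K\"ahler manifold of dimension $n$. The line $\lambda_{BCOV}(Z)=\bigotimes_p\lambda(\Omega^p_Z)^{(-1)^pp}$ carries the Quillen metric $h_Q$ of $\omega$. It also carries the metric $h_{L^2,BCOV}$ of \cite[Sec.~5.2]{EFM}, which is the $L^2$ metric multiplied by powers of the covolumes of the lattices $H^k(Z,\mathbb Z)$. These covolumes are constant in families with a rational K\"ahler class \cite[Prop.~4.2]{EFM}. For a hermitian metric $h$ on $T_Z$, we set
\[
\theta(Z,\omega,h)=\log\frac{h_Q}{h_{L^2,BCOV}}+\frac1{12}\int_Z\widetilde{c_1c_n}(\omega,h).
\]
The class $c_1c_n$ comes from the standard identity, for a bundle $T$ of rank $n$,
\begin{equation}\label{eq:todd}
\Td(T)\sum_p(-1)^pp\,\ch(\Lambda^pT^\vee)=-c_{n-1}+\frac n2c_n-\frac1{12}c_1c_n+\text{higher terms}.
\end{equation}
Indeed, in terms of Chern roots the left hand side is $-c_n\sum_k(e^{x_k}-1)^{-1}$.

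Now let $Z$ be a log resolution of a Calabi--Yau variety $Z'$, and let $\gamma$ be the pull-back of a trivialization of $dK_{Z'}$. Write $\frac1d\divi\gamma=\sum(b_j-1)D_j$, and define $D_J$ and $\varepsilon_J$ as in \S\ref{ss:asymptotic}. Let $T_J$ be the tangent bundle of $D_J$. For $j\in J$ there is a normal bundle sequence
\[
\mathcal E_{J,j}\colon\quad 0\to T_J\to T_{J\setminus j}|_{D_J}\to N_{J,j}\to0 .
\]
The leading coefficient $\gamma_J$ of $\gamma$ along $D_J$ is a meromorphic section of $K_{D_J}^{d}\otimes\bigotimes_{j\in J}N_{J,j}^{-db_j}$, with divisor $d\sum_{j\notin J}(b_j-1)D_{J\cup j}$. Given hermitian metrics $h_J$ on the $T_J$ and hermitian metrics on the $N_{J,j}$, define
\begin{equation}\label{eq:Theta}
\begin{split}
\Theta(Z,\gamma)=\sum_J\varepsilon_J\Big(\theta(D_J,\omega,h_J)&-\frac1{12}\int_{D_J}\ctop(T_J)\log|\gamma_J|^{2/d}\\
&-\frac1{12}\sum_{j\in J}b_j\int_{D_J}\widetilde{\ctop}(\mathcal E_{J,j})\Big).
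\end{split}
\end{equation}
When all the metrics are induced by $\omega$, this is Zhang's invariant \cite{Z2} up to a topological constant, and it does not depend on $\omega$. The definition of Fu--Zhang \cite{FZ} is
\begin{equation}\label{eq:FZ}
\log\tau_{BCOV}(Z')=\Theta(Z,\gamma)+\frac{\st(Z')}{12}\log\int_Z|\gamma|^{2/d}+C .
\end{equation}
Here $C$ depends only on the $b_j$ and on the Betti numbers of the $D_J$, so it is constant in the families considered below.

\subsection{Change of metrics}

\begin{lemma}\label{lem:metrics}
The number $\Theta(Z,\gamma)$ does not depend on the hermitian metrics on the $T_J$ and the $N_{J,j}$.
\end{lemma}

\begin{proof}
Pull these bundles back to $D_J\times\PP^1$. Choose metrics on the pull-backs that restrict to two given systems of metrics over $0$ and $\infty$. Then \eqref{eq:Theta} defines a function $\Theta$ on $\PP^1$. The Poincar\'e--Lelong formula gives
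\[
dd^c\log|\gamma_J|^{2/d}=c_1(T_J)+\sum_{j\in J}b_jc_1(N_{J,j})+\sum_{j\notin J}(b_j-1)\,\delta_{D_{J\cup j}\times\PP^1}.
\]
In $dd^c\Theta$, the first term on the right cancels the contribution of $\theta$. The second cancels the terms $\ctop(T_J)c_1(N_{J,j})$ that come from $\mathcal E_{J,j}$. With integration along the fibers, we are left with
\[
12\,dd^c\Theta=-\sum_J\sum_{j\notin J}\big(\varepsilon_J(b_j-1)+\varepsilon_{J\cup j}\,b_j\big)\int_{D_{J\cup j}}\ctop(T_J).
\]
All the coefficients vanish. Hence $\Theta$ is harmonic on $\PP^1$, and therefore constant.
\end{proof}

\section{General asymptotics}

We first compute the asymptotics of $\theta$ for an arbitrary semi-stable family, with no Calabi--Yau assumption. Theorem \ref{thm:A} follows by applying this to all the strata $D_J$. The section ends with an additivity property of $\kappa_f$ in two-parameter families.

\subsection{Logarithmic metrics on semi-stable families}
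Let $f\colon X\to S$ be a morphism from a projective manifold onto a curve, of relative dimension $n$. Assume that $X_0=E_1+\dots+E_c$ is reduced with simple normal crossings. Let $\omega$ be a K\"ahler form on $X$ with rational class, and let $T^{\log}$ be the dual of $\Omega_{X/S}(\log)$.

We recall two results of Yoshikawa. Trivialize $T_S$ over $\D$ by $\partial_t$. Let $q\colon\widehat X\to X$ be a resolution, isomorphic over $\D^\times$, on which the Jacobian ideal of $f$ becomes the ideal of a divisor $R$. Over $\D$ there is an exact sequence of vector bundles
\[
0\to U\to q^*T_X\to\OO(-R)\to0 .
\]
We omit $q^*$ below. Divisors supported over $0$ are compact. A power series without constant term in such divisors can therefore be integrated against any class defined over $\D$.

\begin{itemize}
\item[(Y1)] \cite[Thm.~1.1]{Y2}. Let $\xi$ be a hermitian vector bundle on $X$, and $\sigma$ a frame of $\lambda(\xi)$ at $0$. The logarithm of the squared Quillen norm of $\sigma$ has slope
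\[
\int\Td(U)\big(1-\Td(-R)\big)\ch(\xi)=\int\Td(T_X)\big(\Td^{-1}(-R)-1\big)\ch(\xi).
\]
\item[(Y2)] \cite[Sec.~4]{Y2}. For a smooth $(n,n)$-form $\varphi$ on $\widehat X$ over $\D$, the function $\int_{X_t}\varphi$ is continuous at $0$. Suppose that $\varphi$ is closed, and let $s_V$ be the canonical section of a divisor $V$ supported over $0$, with a smooth metric. Then $\int_{X_t}\log|s_V|^2\varphi$ has slope $\int_V\varphi$.
\end{itemize}

\begin{proposition}\label{prop:theta}
If $h$ is a smooth hermitian metric on $T^{\log}$, then
\[
\theta(X_t,\omega,h)=\frac1{12}\sum_{i<k}\chi(E_{ik}^\circ)\,\log|t|^2-\beta(X)\log\log|t|^{-1}+\text{continuous}.
\]
\end{proposition}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$. After modifying $X$ away from $X_0$, we may assume that all fibers have normal crossings support. Then $\xi=\sum(-1)^pp\,\Omega^p_{X/S}(\log)$ is a virtual vector bundle on $X$. Let $\sigma$ be a frame of $\lambda(\xi)$ at $0$. The monodromy is unipotent, so \cite[Thm.~C]{EFM} gives
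\[
\log h_{L^2,BCOV}(\sigma,\sigma)=\beta(X)\log\log|t|^{-1}+\text{continuous}.
\]
Let $h'_Q$ be the Quillen metric for $\omega$ on the fibers and for the metric induced by $h$ on $\xi$. By the anomaly formula \cite{BGS}, $\log(h_Q'/h_Q)=-\int_{X_t}\Td(\omega)\widetilde{\ch}(\xi;\omega,h)$. With \eqref{eq:todd} and the product rule, this yields
\begin{equation}\label{eq:anomaly}
\log h_Q(\sigma,\sigma)+\frac1{12}\int_{X_t}\widetilde{c_1c_n}(\omega,h)
=\log h'_Q(\sigma,\sigma)-\int_{X_t}\widetilde{\Td}(\omega,h)\ch(\xi,h).
\end{equation}
The first term on the right is covered by (Y1). We reduce the second to line bundles.

Let $A$ be the Atiyah bundle of tuples $(\partial_1,\dots,\partial_c)$ of first order differential operators on the $\OO(E_i)$ with a common symbol. There are exact sequences
\[
0\to\OO^c\to A\to T_X\to0,\qquad
0\to T_X(-\log X_0)\to A\to\bigoplus_i\OO(E_i)\to0 .
\]
The last map sends $(\partial_i)$ to $(\partial_is_{E_i})$, and it is surjective by transversality. Refine both sequences using $df$. We obtain two filtrations of $A$ by subbundles on $\widehat X$, with graded bundles $U\oplus L_0$ and $T^{\log}\oplus L_1$, where
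\[
L_0=\OO(-R)\oplus\OO^c,\qquad L_1=\OO(-X_0)\oplus\bigoplus_i\OO(E_i).
\]
Over $\D^\times$ both graded bundles equal $G=T_{X/S}\oplus L$, with $L=\OO^{c+1}$. Give them smooth diagonal metrics $g_0$ and $g_1$, equal to $\omega$ on $U$ and to $h$ on $T^{\log}$.

Over $\D^\times$, the two filtrations have Bott--Chern classes $B_0(g_A,g)$ and $B_1(g_A,g)$ for $\Td$, depending on metrics $g_A$ on $A$ and $g$ on $G$. These classes transform in the same way under changes of metrics. They agree for metrics adapted to the splitting $A=\OO^c\oplus T_X(-\log X_0)$, hence they agree for all metrics. Taking $g_A$ smooth across $X_0$, we see that
\[
\widetilde{\Td}(G;g_0,g_1)=B_0(g_A,g_0)-B_1(g_A,g_1)
\]
has a representative that is smooth on $\widehat X$. Since $\Td(T_{X/S})=\Td^{-1}(L)\Td(G)$, we have
\[
\widetilde{\Td}(\omega,h)=\widetilde{\Td^{-1}}(L;g_0,g_1)\Td(G,g_1)+\Td^{-1}(L,g_0)\,\widetilde{\Td}(G;g_0,g_1).
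\]
By (Y2), the second summand contributes slope $0$. In the first, $\Td(G,g_1)$ is a smooth closed form representing $\Td(T_X)$.

Consider the passage from the trivial metric on $\OO$ to a smooth metric on $\OO(V)$, for $V$ supported over $0$. Its Bott--Chern class for $\Td^{-1}$ is $-\log|s_V|^2\,(\Td^{-1}(c_1)-1)/c_1$, where $c_1$ is the curvature form of $\OO(V)$. We change the summands of $L$ one at a time, passing through the trivial metric, and apply (Y2). The resulting sum telescopes, and the last integral in \eqref{eq:anomaly} has slope
\[
\int\Td(T_X)\big(\Td^{-1}(L_0)-\Td^{-1}(L_1)\big)\ch(\xi).
\]
Subtracting this from (Y1), we find that \eqref{eq:anomaly} has slope
\[
\int\Td(T_X)\big(\Td^{-1}(L_1)-1\big)\ch(\xi)=\int\Td(T^{\log})\ch(\xi)\big(1-\Td(L_1)\big).
\]
Now $\log\Td(x)=x/2-x^2/24+\cdots$, while $X_0=\sum E_i$ and $X_0^2=0$. Hence
\[
\Td(L_1)=1+\frac1{12}\sum_{i<k}E_iE_k+\text{terms of degree at least }3 .
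\]
By \eqref{eq:todd}, the slope is $\frac1{12}\sum_{i<k}\int_{E_i\cap E_k}c_{n-1}(T^{\log})$. On a stratum of $X_0$, the bundle $T^{\log}$ has the same Chern classes as the logarithmic tangent bundle of that stratum. The logarithmic Gauss--Bonnet formula concludes the proof.
\end{proof}

\subsection{The dominant and subdominant terms}
We return to the notation of \S\ref{ss:asymptotic}. By Boucksom--Jonsson \cite[Thm.~A and Sec.~8]{BJ}, there is a constant $C>0$ such that
\begin{equation}\label{eq:volume}
\int_{X_t}|\gamma|^{2/d}\sim C\,|t|^{2\lambda}(\log|t|^{-1})^{\beta_f}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose first that $X_0$ is reduced. Then every $D_J\to S$ is semi-stable at $0$. By Lemma \ref{lem:metrics}, we may compute $\Theta(X_t,\gamma)$ with metrics that are smooth on the logarithmic relative tangent bundles $T_J^{\log}$ and on the normal bundles. We examine the three terms of \eqref{eq:Theta}.

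The first term is given by Proposition \ref{prop:theta}. The sequences $\mathcal E_{J,j}$ extend to exact sequences of vector bundles $0\to T_J^{\log}\to T^{\log}_{J\setminus j}\to N_{J,j}\to0$. So the third term is continuous, by (Y2).

In the second term, $\log|\gamma_J|^{2/d}$ is the sum of a smooth function and of
\[
\sum_i\nu_i\log|s_{E_i}|^2+\sum_{j\notin J}(b_j-1)\log|s_{D_j}|^2 .
\]
Locally, $D_j$ is defined by a coordinate that does not occur in the monomial $t$. Using a partition of unity and integrating first in that coordinate, we see that the second sum contributes a continuous function. By (Y2), the integral in the second term therefore has slope
\[
\sum_i\nu_i\int_{E_i\cap D_J}\ctop(T_J^{\log})=\sum_i\nu_i\,\chi(E_i^\circ\cap D_J).
\]
We sum over $J$ and use \eqref{eq:FZ}, \eqref{eq:volume} and $\st(X_t)=\sum_i\st(E_i^\circ)$. This proves the theorem when $X_0$ is reduced.

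In general, we perform a base change $t=t'^{\,\ell}$ with $\ell$ sufficiently divisible. Then we normalize and take a toroidal semi-stable resolution $X'$ \cite{KKMS}. These operations do not involve the local coordinates defining the $D_j$. They are therefore compatible with the strata $D_J$ and preserve the normal crossings condition. The logarithmic canonical bundle pulls back, so $\lambda$ is multiplied by $\ell$ and $\beta_f$ is unchanged.

Let $E_I^\circ$ be an open stratum of $X_0$. The strata of $X_0'$ above it correspond to the interior faces of a unimodular triangulation of the simplex
\[
\Big\{x\in\mathbb R_{\geq0}^I:\ \sum_{i\in I}m_ix_i=\ell\Big\}.
\]
A face of dimension $k$ gives a stratum lying on $k+1$ components. This stratum is a torus bundle of rank $|I|-1-k$ over an \'etale cover of $E_I^\circ$ of degree $\gcd(m_i:i\in I)$. Its weighted Euler number vanishes unless $k=|I|-1$. So only $|I|\leq2$ matters in the formula for $X'$.

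For $I=\{i\}$, we get a cover of degree $m_i$, along which the coefficient of $\frac1d\divi\gamma$ is $\ell\nu_i/m_i$. For $I=\{i,k\}$, the simplex is a segment of lattice length $\ell\gcd(m_i,m_k)/(m_im_k)$. Each of its edges gives a cover of degree $\gcd(m_i,m_k)$. Dividing the formula for $X'$ by $\ell$, we obtain \eqref{eq:kappa}. The integers $\beta(D_J)$ do not change under base change, which gives $\varrho_f$.
\end{proof}

\subsection{Two-parameter families}
Let $B$ be a smooth algebraic surface, and let $v_1,v_2$ be regular functions forming coordinates on a small bidisc around a point $o$. Consider a projective family of Calabi--Yau varieties with a simultaneous log resolution. We assume it is defined over a Zariski open set containing the part of the bidisc where $v_1v_2\neq0$. An \emph{arc} is a germ $c$ of a morphism from a smooth algebraic curve to $B$, centered in the bidisc and not contained in $\{v_1v_2=0\}$. Each arc defines a degeneration, with a coefficient $\kappa_c$.

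\begin{lemma}\label{lem:additive}
Suppose that the fibers have trivial canonical bundle, or that their stringy Euler number vanishes. Then there are constants $\kappa_1,\kappa_2$ such that every arc satisfies
\[
\kappa_c=\kappa_1\operatorname{ord}(v_1\circ c)+\kappa_2\operatorname{ord}(v_2\circ c).
\]
\end{lemma}

\begin{proof}
Both sides are homogeneous under ramified base change. After extracting roots of $v_1$ and $v_2$, we may thus assume that the monodromies of all the families $D_J$ are unipotent. By Schmid \cite{S}, the Hodge bundles extend over the bidisc, compatibly with restriction to arcs. Choose frames $\sigma_J$ of the extensions of $\lambda_{BCOV}(D_J)$. If the canonical bundle is trivial, also choose a frame $\gamma$ of the extension of $H^{n,0}$. Put
\[
\Phi=\log\tau_{BCOV}+\sum_J\varepsilon_J\log h_{L^2}(\sigma_J,\sigma_J)-\frac{\st}{12}\log h_{L^2}(\gamma,\gamma),
\]
where the last term is omitted if $\st=0$.

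The curvature formula \cite[Thm.~0.4]{Z2} says that $\Phi$ is pluriharmonic on $(\D^\times)^2$. Hence
\[
\Phi=\kappa_1\log|v_1|^2+\kappa_2\log|v_2|^2+\operatorname{Re}g
\]
for some constants $\kappa_1,\kappa_2$ and some holomorphic function $g$ on $(\D^\times)^2$. Along an arc, the logarithms of the $L^2$ norms are $O(\log\log|t|^{-1})$. So Theorem \ref{thm:A} gives $\Phi\circ c=\kappa_c\log|t|^2+o(\log|t|)$. The mean of $\operatorname{Re}(g\circ c)$ over the circle $|t|=\rho$ does not depend on $\rho$. Comparing means proves the lemma.
\end{proof}

\section{Asymptotics for conical singularities}

In this section we prove Theorem \ref{thm:B}. A weighted blow-up turns a conical point into a crossing of two components along a locus of cyclic quotient singularities. We begin by evaluating \eqref{eq:kappa} above such a locus.

\subsection{Cyclic quotients of double crossings}
Let $X'\to S$ be a degeneration, and let $Q\subset X_0'$ be a closed subvariety. Assume that at each point of $Q$, the space $X'$ is analytically isomorphic to the germ at the origin of
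\begin{equation}\label{eq:chart}
\C^{n+1}/\mu_r,\qquad \zeta\cdot(u,v,x_1,\dots,x_{n-1})=(\zeta u,\zeta^{-1}v,\zeta^{c_1}x_1,\dots,\zeta^{c_{n-1}}x_{n-1}),
\end{equation}
with $t=uv$ and $Q=\{u=v=0\}$. Define $\orb(Q)$ from the orders $r$, as in the introduction.

\begin{lemma}\label{lem:neck}
There is a log resolution of $X'$ along $Q$ such that the preimage of $Q$ contributes $\orb(Q)$ to the first sum in \eqref{eq:kappa}, and $0$ to the second.
\end{lemma}

\begin{proof}
In a neighbourhood of $Q$, the morphism to $S$ is smooth outside $Q$. On that neighbourhood we apply canonical desingularization, followed by canonical principalization of the ideal $(t)$ \cite{BM}. The result is an isomorphism outside $Q$. Both procedures commute with local analytic isomorphisms, so over a chart \eqref{eq:chart} the resolution is toric. By the Fubini theorem for Euler characteristics, it suffices to show that the fiber over the origin contributes $r$ and $0$ to the two sums.

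Only the torus fixed points contribute. Each of them lies on $n+1$ invariant divisors. The only horizontal invariant divisors are the strict transforms of the $n-1$ divisors $x_k=0$. A fixed point therefore lies on at least two vertical divisors, so the second sum receives nothing. It lies on exactly two if and only if it belongs to the strict transform of the surface $\{x=0\}$.

This surface is the toric singularity $UV=t^r$, whose cone lies over a lattice segment of length $r$ at height one. The strict transform corresponds to a regular subdivision of the cone. A regular cone with generators at heights $m_i,m_k$ has $\gcd(m_i,m_k)=1$, and it meets the segment in an interval of length $1/(m_im_k)$. These lengths add up to $r$.
\end{proof}

\subsection{The contribution of a conical point}\label{ss:conical}

\begin{proof}[Proof of the formula in Theorem \ref{thm:B}]
The fiber $Y_0$ is normal and connected. We can therefore choose $\gamma$ to generate $K_{Y/S}^d$ along $Y_0$. Let $X'\to Y$ be the weighted blow-up of the conical points. Above one of them, $X'$ is the quotient of
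\[
\{(z,u,v):\ (z,u)\neq0,\ \ v^{-e}F(v^{w_0}z_0,\dots,v^{w_n}z_n,uv)=0\}
\]
by $\C^\times$, acting with weights $(w_0,\dots,w_n,1,-1)$. Here $t=uv$. The strict transform of $Y_0$ is $\{u=0\}$, the exceptional divisor is $\{v=0\}$, and they meet along $Q$.

Since $P(z,0)$ has an isolated singularity, $(u,v)$ is a submersion along $u=v=0$. A slice to the $\C^\times$-orbit then gives a chart \eqref{eq:chart}. The open set $u\neq0$ is the rescaled family. In particular, the fibers near $Y_0$ have exactly the singularities of the varieties $M_x$.

We resolve $X'$ along $Q$ as in Lemma \ref{lem:neck}. Along $M$ we use canonical desingularization. By local triviality, it is locally the product of the disc with a log resolution of $M$.

Near $x$, the form $\gamma$ is a unit times the $d$-th power of the residue of $dz_0\wedge\dots\wedge dz_n/F$. Above $x$, this residue is $v^a$ times a generator of the relative canonical sheaf. Hence $\nu=0$ on the strict transform of $Y_0$, and $\nu=a$ on the closure of $M$. On the other components $\nu\geq0$, because the toric pairs $(\C^{n+1}/\mu_r,\{uv=0\})$ are log canonical. Thus $\lambda=0$. In \eqref{eq:kappa}, the smooth part of $Y_0$ contributes $0$, the part above $M$ contributes $-a\,\st(M)$, and the part above $Q$ contributes $\orb(Q)$.
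\end{proof}

Let $\mu$ be the Milnor number of $P(z,0)$. By Milnor--Orlik \cite{MO}, $\mu=\prod(e/w_i-1)$. If $M$ is smooth, it is diffeomorphic to the Milnor fiber, so $\chi(M)=1+(-1)^n\mu$. Suppose that $n=3$ and that $M$ has exactly $\delta$ singular points, all nodes. Each node raises the Euler number by one. It also has stringy weight $\chi(\PP^1\times\PP^1)/2=2$ instead of $1$. The contribution of the conical point to $12\kappa_f$ is then
\begin{equation}\label{eq:nodes}
\orb(Q)+a\,(\mu-1-2\delta).
\end{equation}

\subsection{Positivity for smooth threefolds}
One step below shows that at most one curve of positive genus has non-trivial isotropy. A general form of this fact is due to Koll\'ar \cite{Ko}. For hypersurfaces we give a direct argument.

\begin{proof}[End of the proof of Theorem \ref{thm:B}]
We must show that \eqref{eq:nodes} is positive when $\delta=0$. Write $P$ for $P(z,0)$. Dividing the weights by their greatest common divisor divides \eqref{eq:nodes} by the same number, so we assume they are coprime. Since $a\geq1$ and $\mu\geq1$, it suffices to prove that $\orb(Q)\geq3-\mu$.

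We have $\orb(Q)=\sum_{\zeta\in\C^\times}\chi(Q^\zeta)$, where $Q^\zeta$ is the locus of points whose stabilizer contains $\zeta$. The link of $P$ is simply connected. Hence the projective surface $Q$, which has quotient singularities, satisfies $b_1=b_3=0$ and $\chi(Q)\geq3$. If $\zeta$ fixes at most two coordinates, then $Q^\zeta$ is finite or a projective line, so $\chi(Q^\zeta)\geq0$.

The remaining elements $\zeta\neq1$ fix all coordinates but one, say $z_i$. They are the non-trivial $k_i$-th roots of unity, where $k_i=\gcd(w_j:j\neq i)$. Suppose $k_i\geq2$. The restriction $P_i=P|_{z_i=0}$ is non-zero, so $k_i$ divides $e$. As $w_i$ is prime to $k_i$, the form $P$ is a polynomial in $z_i^{k_i}$ and the other variables. It follows that $e\geq k_iw_i$ and that $P_i$ has an isolated singularity. So $Q^\zeta$ is a smooth connected curve, of some genus $g_i$. The second homology of the link of $P_i$ has rank $2g_i$, and it injects into that of the Milnor fiber. Therefore
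\begin{equation}\label{eq:genus}
2g_i(k_i-1)\leq\mu(P_i)\Big(\frac e{w_i}-1\Big)=\mu .
\end{equation}

We claim that at most one index has $k_i\geq2$ and $g_i>0$. Holomorphic one-forms on the curve correspond to invariant two-forms on the punctured cone $\{P_i=0\}\setminus\{0\}$. So if $g_i>0$, there is a monomial of degree $e-\sum_{j\neq i}w_j=w_i-a$. Suppose that $j\neq i$ and $k_j\geq2$. Then $w_i-a\equiv-w_j\not\equiv0 \pmod{k_j}$, so this monomial involves $z_j$. Hence $w_i>w_j$. If also $g_j>0$, symmetry gives $w_j>w_i$, a contradiction. The claim and \eqref{eq:genus} yield $\orb(Q)\geq3-\mu$.
\end{proof}

\section{Degenerations with negative dominant term}

We now prove Theorem \ref{thm:C}. In each example we find a boundary divisor with negative coefficient. We then use Lemma \ref{lem:additive} to approach a maximally unipotent point along an arc having high contact with that divisor.

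\subsection{Double octics from nodal quintics}
There is a quintic surface in $\PP^3$ whose singularities are $31$ nodes \cite{T}. Its nodes impose independent conditions on quintic forms (\cite[Thm.~1.1]{Kl}, see also \cite[Thm.~35]{Ca}). They can therefore be smoothed independently. For each $0\leq\delta\leq31$ we obtain a quintic form $G_0(y_0,y)$, with $y=(y_1,y_2,y_3)$, which has exactly $\delta$ nodes, again imposing independent conditions.

Choose coordinates such that the plane section $C=\{G_0(0,y)=0\}$ is smooth. The nodes then lie in the chart $y_0=1$. Fix a $\delta$-dimensional space $W$ of quintic forms on which evaluation at the nodes is bijective. Fix also a general octic $\Psi$ vanishing to order at least $6$ at $p=(1:0:0:0)$. For $(s,u)\in\C^2$ and $G\in G_0+W$, put
\[
F=y_0^3\,G(s^2y_0,y)+y_0^2(y_1y_2y_3)^2+u\,\Psi(y_0,y),\qquad \widehat F(z)=s^{-10}F(1,s^2z).
\]
Then $\widehat F$ is a polynomial, congruent to $G(1,z)$ modulo $s^2$.

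Consider the variety of tuples $(s,u,G,p_1,\dots,p_\delta)$ such that $\widehat F$ and $d_z\widehat F$ vanish at each $p_i\in\C^3$. It contains the line $\Lambda$ on which $s=0$, $G=G_0$, and the $p_i$ are the nodes of $G_0$. Along $\Lambda$, the Jacobian of the equations with respect to $(G,p_1,\dots,p_\delta)$ is block triangular. Its diagonal blocks are the evaluation map on $W$ and the Hessians at the nodes, so it is invertible. Hence a Zariski neighbourhood $B$ of $\Lambda$ is a smooth irreducible surface, \'etale over the $(s,u)$-plane. It carries the family of double octics
\[
\{x^2=F\}\subset\PP(4,1,1,1,1).
\]

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
At every point of $\Lambda$, the octic has an ordinary quintuple point at $p$. The octics vanishing to order $6$ at $p$ have no other base point. By Bertini's theorem, for all but finitely many values $u_0$ the octic over $(0,u_0)$ is smooth away from $p$.

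Restrict the family to the curve $u=u_0$, with parameter $s$. Give $(x,y_1,y_2,y_3,s)$ the weights $(5,2,2,2,1)$. The initial form at $p$ is $x^2-G_0(s^2,y)$, so $e=10$ and $a=1$. The rescaled family is $x^2=\widehat F$. Its central fiber $M$ has $\delta$ nodes, which persist by the construction of $B$. By the Morse lemma with parameters, the family is locally trivial along $M$. So the point is conical. By the local description in \S\ref{ss:conical}, the nearby fibers have exactly $\delta$ nodes and no other singularities.

The surface $Q=\{x^2=G_0(0,y)\}\subset\PP(5,2,2,2)$ projects bijectively onto $\PP^2$. The stabilizer has order two along the quintic curve $C$, of genus $6$, and is trivial elsewhere. Thus $\orb(Q)=3-10=-7$. The Milnor number is $4^3=64$. Formula \eqref{eq:nodes} gives
\[
12\kappa_f=-7+63-2\delta=56-2\delta. \qedhere
\]
\end{proof}

\begin{remark}
For $\delta=0$, dividing by $e=10$ gives the contribution $7/15$ for the singularity $x^2+y_1^5+y_2^5+y_3^5=t$. The spectral formula of \cite{EF} gives the same value.
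\end{remark}

\subsection{Maximally unipotent monodromy}
By what precedes, there is a dense Zariski open set $B^\circ\subset B$ over which the fibers have exactly $\delta$ nodes. Blowing up the nodes is a simultaneous log resolution over $B^\circ$. Let $b\in\Lambda$ be the point $u=0$.

\begin{lemma}\label{lem:MUM}
Consider an arc in $B$ centered at $b$, whose general point lies in $B^\circ$. If its monodromy is unipotent, then it is maximally unipotent.
\end{lemma}

\begin{proof}
Along the arc, the octic is $F_t=y_0^2\Sigma+O(t)$, where
\[
\Sigma=y_0\,G_0(0,y)+(y_1y_2y_3)^2 .
\]
Put $H=\{y_0=0\}$. We first check that $(\PP^3,H+\frac12\divi\Sigma)$ is log canonical. The restriction of $\frac12\divi\Sigma$ to $H$ is the coordinate triangle. So the pair is log canonical near $H$, by inversion of adjunction \cite{Ka}.

At a singular point of $\{\Sigma=0\}$ in the chart $y_0=1$, Euler's relation forces both homogeneous parts of $\Sigma(1,y)$ to vanish. The differential of $(y_1y_2y_3)^2$ then vanishes, and so does that of $G_0(0,y)$. Since $C$ is smooth, the point is $p$. One blow-up of $p$ is a log resolution there, with log discrepancy $3-\frac52>0$.

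By inversion of adjunction again, $(\PP^3\times\D,\ \PP^3\times\{0\}+\frac12\divi F_t)$ is log canonical near $t=0$. The same then holds for its double cover $(Y,Y_0)$. Let $\gamma$ be the residue form generating $K_{Y/\D}$. The $\nu_i$ are log discrepancies of $(Y,Y_0)$, so $\lambda\geq0$.

In the chart $y_3=1$, the volume form $|\gamma|^2$ is a constant times $|dy_0\,dy_1\,dy_2|^2/|F_t|$. Consider the region
\[
|y_1|\leq1,\qquad|y_2|\leq1,\qquad|y_0|\leq|y_1y_2|^2,\qquad|y_0y_1y_2|^2\geq|t| .
\]
On it, $|F_t|$ is at most a constant times $|y_0y_1y_2|^2$. In the coordinates $\log|y_i|$, the region is a fixed three-dimensional simplex dilated by $\log|t|^{-1}$. Hence $\int_{Y_t}|\gamma|^2$ is at least a positive constant times $(\log|t|^{-1})^3$. By \eqref{eq:volume}, $\lambda=0$ and $\beta_f=3$. Schmid's norm estimates \cite{S}, in the form of \cite[Thm.~C]{EFM}, now give $\Gr^W_6H^3\neq0$. This means that $N^3\neq0$.
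\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Blow up $B$ above $b$ until the complement of $B^\circ$ lies in a normal crossings divisor near the fiber over $b$. Let $o$ be the point above $b$ on the strict transform $\Lambda'$ of $\Lambda$. Choose algebraic coordinates $v_1,v_2$ at $o$ such that, locally, $\Lambda'=\{v_1=0\}$ and $\{v_1v_2\neq0\}$ maps into $B^\circ$.

We apply Lemma \ref{lem:additive}. For small $u_0\neq0$, the curve $u=u_0$ meets $\Lambda'$ transversally at a point near $o$ with $v_2\neq0$. By part (1), $\kappa_1=(28-\delta)/6$, which is negative for $\delta\geq29$. Choose $\ell$ such that the $\ell$-th powers of the two local monodromies are unipotent. The arc $(v_1,v_2)=(t^{\ell k},t^{\ell})$ is maximally unipotent by Lemma \ref{lem:MUM}. Its coefficient is
\[
\kappa_f=\ell\Big(k\,\frac{28-\delta}{6}+\kappa_2\Big),
\]
which is negative for all large $k$.
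\end{proof}

\begin{remark}\label{rem:small}
Near $\Lambda$, the nodes of the octic are projectively equivalent to points close to the nodes of $G_0$. They therefore impose independent conditions on quintics, and hence on octics. By Clemens' defect formula \cite{Cl}, the double octics are $\Q$-factorial. For $\delta>0$, their small resolutions are compact Moishezon manifolds with trivial canonical bundle, and none of them is projective.
\end{remark}

\subsection{Smooth threefolds with torsion canonical bundle}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
Let $K_s$ be the K3 surface $x^2=(y_0y_1y_2)^2+s\,g(y)$, for a general sextic $g$, and let $\iota$ be its covering involution. Let $A_u$ be the Legendre curve $\eta^2=z(z-1)(z-u)$. Let $Y_{s,u}$ be the quotient of $K_s\times A_u$ by the involution acting as $\iota$ on $K_s$ and as translation by $(1,0)$ on $A_u$. This involution is free and changes the sign of the volume form. So $Y_{s,u}$ is smooth and projective, its canonical bundle has order two, and its Euler number is $0$.

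Fix a small $s\neq0$ and let $u\to0$. The minimal regular model $\mathcal A$ of $A_u$ has a fiber of type $I_2$. The section $(1,0)$ meets the identity component. Translation by it therefore acts as $-1$ on both copies of $\C^\times$, and on both local coordinates at each node.

In the quotient of $K_s\times\mathcal A$, the two open components of the central fiber have Euler number $0$. Their closures meet along two copies of $K_s/\iota=\PP^2$. There the quotient has the form \eqref{eq:chart}, with $r=2$ on the branch sextic, of genus $10$, and $r=1$ elsewhere. Theorem \ref{thm:A} and Lemma \ref{lem:neck} give $12\kappa=2(3-18)=-30$. By Lemma \ref{lem:additive}, the arc $(s,u)=(t^\ell,t^{\ell k})$ has $\kappa_f<0$ for large $k$.

It remains to examine the double covers $K_s\times A_u$, for $\ell$ sufficiently divisible. The plane with its coordinate triangle is log canonical. As in the proof of Lemma \ref{lem:MUM}, the volume of $K_s$ then grows like $(\log|s|^{-1})^2$. So the monodromy logarithm $N_1$ on $H^2(K_s)$ satisfies $N_1^2\neq0$. The logarithm $N_2$ on $H^1(A_u)$ is non-zero. On $H^3=H^2(K_s)\otimes H^1(A_u)$ we obtain $N^3=3N_1^2\otimes N_2\neq0$.
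\end{proof}

\begin{remark}
The number $3-18$ equals $3(\rho-6)$, where $\rho=1$ is the rank of the invariant lattice of $\iota$. The quantity $\rho-6$ already occurs as a weight of Yoshikawa's automorphic forms for K3 surfaces with involution \cite{Y1}, which suggested this example.
\end{remark}

\end{document}
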